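\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,bbm,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcorollary}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\triv}{\mathbbm{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\osp}{\mathfrak{osp}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\sVect}{\mathtt{sVect}}
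\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Every middle exact tensor functor for a supergroup is a Duflo--Serganova functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an affine algebraic supergroup over an algebraically closed field of characteristic zero. An odd element $x\in\Lie(G)$ with semisimple square defines the Duflo--Serganova functor $DS_x$, from representations of $G$ to vector superspaces. This functor is symmetric monoidal and exact in the middle.

We prove the converse: every symmetric monoidal functor with this source and target which is exact in the middle is isomorphic to some $DS_x$. The element $x$ is unique up to conjugation and scaling, and all isomorphisms between such functors come from the underlying algebraic group of $G$. The case $x=0$ is the uniqueness of the fiber functor.

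As an application, we show that for quasi-reductive $G$, the functors $\Phi_y$ which Entova-Aizenbud and Serganova attach to arbitrary odd elements are precisely the middle exact symmetric monoidal functors $\Rep(G)\to\Rep(OSp(1|2))$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\kk$ be an algebraically closed field of characteristic zero, let $G$ be an affine algebraic supergroup over $\kk$ and $\g:=\Lie(G)$. Tannakian theory shows that, up to isomorphism, the forgetful functor is the only \emph{exact} symmetric monoidal functor $\Rep(G)\to\sVect$ (see \cite{D2}). Yet many results on $\Rep(G)$ are proved with symmetric monoidal functors which are not exact. In this paper we extend the Tannakian classification to the homology-type functors.

An additive functor $F$ between abelian categories is called {\bf middle exact} if, for every short exact sequence $0\to M'\to M\to M''\to0$, the sequence
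$$F(M')\longrightarrow F(M)\longrightarrow F(M'')$$
is exact. This is the least one expects of a homology theory. Being monoidal then amounts to a K\"unneth formula.

\subsection{Functors attached to odd elements}
For $x\in\g_{\bar1}$ we write $x^2:=\frac12[x,x]$. The element $x$ is {\bf homological} if $s:=x^2$ is semisimple. It then defines the {\bf Duflo--Serganova functor}
$$DS_x:\Rep(G)\to\sVect,\qquad DS_x(M):=\frac{\Ker x|_{M^s}}{\Im x|_{M^s}},\qquad M^s:=\Ker s|_M,$$
which is symmetric monoidal and middle exact (see \cite{DS,GHSS}). The functor $DS_0$ is the forgetful functor.

In search of further functors, Entova-Aizenbud and Serganova \cite{ES1} used semisimplification to attach a symmetric monoidal functor
$$\Phi_y:\Rep(G)\to\Rep(OSp(1|2))$$
to \emph{every} odd element $y$. Now assume that $G$ is quasi-reductive, meaning that $G_{\bar0}$ is reductive. In \cite{ES2} they decompose $y$ into a neat part and a balanced part. They deduce that $\Phi_y$ is middle exact, and that its underlying functor to $\sVect$ is again a Duflo--Serganova functor.

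This raises the question of whether \emph{any} construction could give a new homology-type functor. We show that none can.

\subsection{The classification}
The following is the main result of the paper.

\begin{introthm}\label{thm:main}
Let $G$ be an affine algebraic supergroup and let $F:\Rep(G)\to\sVect$ be a middle exact $\kk$-linear symmetric monoidal functor. Then there exist a homological element $x\in\g_{\bar1}$ and an isomorphism of symmetric monoidal functors $F\cong DS_x$.
\end{introthm}

The supergroup $G$ need not be connected or quasi-reductive. By \cite{D2}, the theorem therefore describes such functors on every finitely generated symmetric tensor category of moderate growth over $\kk$.

An element $g\in G_{\bar0}$ with $\Ad_g(x)\in\kk^\times y$ induces an isomorphism $DS_x\to DS_y$. There are no other isomorphisms:

\begin{introthm}\label{thm:isom}
Let $x,y\in\g_{\bar1}$ be homological. Every isomorphism of symmetric monoidal functors $DS_x\to DS_y$ is induced by some $g\in G_{\bar0}$ such that $\Ad_g(x)\in\kk^\times y$.
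\end{introthm}

Let $\g^{hom}$ be the set of homological elements. The two theorems give a categorical meaning to its orbits.

\begin{introcorollary}\label{cor:bijection}
The assignment $x\mapsto DS_x$ is a bijection from $\g^{hom}/(G_{\bar0}\times\kk^\times)$ to the set of isomorphism classes of middle exact symmetric monoidal functors $\Rep(G)\to\sVect$.
\end{introcorollary}

\begin{example*}
For $G=GL(m|n)$, such a functor is determined by two integers $r_+,r_-\geq0$ and a multiset of $r$ non-zero scalars, taken up to a common factor, where $r_++r_-+r\leq\min(m,n)$. The scalars are the non-zero eigenvalues of $x^2$ on $\kk^{m|0}$. The integers are the ranks of the two blocks of $x$ on $\Ker x^2\subset\kk^{m|n}$. In particular, there are exactly four such functors for $GL(1|1)$.
\end{example*}

\begin{remark*}
Middle exactness cannot be omitted. Let $G=\G_a^{(0|2)}$, and let $x_1,x_2$ be a basis of $\g$. The symmetric monoidal functor $DS_{x_2}\circ DS_{x_1}$ annihilates all indecomposable modules of dimension $(1|1)$, while no $DS_x$ does. The pages of the spectral sequences in \cite{ESS} are a further source of non-exact symmetric monoidal functors.
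\end{remark*}

\subsection{Functors with values in $\Rep(OSp(1|2))$}
Let $X\in\osp(1|2)_{\bar1}$ be the standard lowest weight vector. Our last result shows that the construction of \cite{ES1,ES2} is exhaustive.

\begin{introthm}\label{thm:osp}
Let $G$ be an affine algebraic supergroup and let $F:\Rep(G)\to\Rep(OSp(1|2))$ be a middle exact $\kk$-linear symmetric monoidal functor. Then there exist $x\in\g^{hom}$ and a homomorphism $\varphi:OSp(1|2)\to G$ centralizing $x$ such that
$$F\cong\Phi_y,\qquad y:=x+d\varphi(X).$$
In particular, if $G$ is quasi-reductive, then a symmetric monoidal functor $\Rep(G)\to\Rep(OSp(1|2))$ is middle exact if and only if it is isomorphic to $\Phi_y$ for some $y\in\g_{\bar1}$.
\end{introthm}

The ``if'' part of the last sentence is proved in \cite[Section 8]{ES2}.

\subsection{The method and earlier work}
The difficulty in Theorem \ref{thm:main} is that an abstract functor comes with no odd operator. We reconstruct one in three steps.
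\begin{itemize}
\item We build a commutative algebra in the category of $G$-modules, over which every class in $F(M)$ is a combination of invariant vectors.
\item Middle exactness allows us to replace this algebra by a simple one. After extending scalars, it becomes $\OO(G/H)$ for a subgroup $H$.
\item We show that the principal block of $H$ is the category of modules over an exterior algebra on one generator. This generator is $x$.
\end{itemize}
The first step adapts Deligne's construction of fiber functors \cite{D1,D2}. The second uses a super version of Magid's theorem on simple algebras \cite{Mag}. The proof uses no structure theory of Lie superalgebras.

Middle exact monoidal functors are related to the residue fields of tensor triangular geometry \cite{BKS}. For $\mathfrak{gl}(m|n)$, the thick tensor ideals were classified in \cite{BKN} and the homological spectrum was computed in \cite{HN}. These results concern the possible kernels of functors, whereas we determine the functors themselves, over the ground field. Non-exact symmetric monoidal functors also occur in the work of Coulembier and Flake in positive characteristic \cite{CF}; see also the recent preprint \cite{Sh}. None of these results is used below. Our argument does need characteristic zero.

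\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the facts we need about homogeneous superspaces. Theorem \ref{thm:isom} is proved in Section \ref{sec:isom}. In Section \ref{sec:algebra} we attach a long exact sequence and a simple algebra to a middle exact functor. These are used in Section \ref{sec:reconstruction} to prove Theorem \ref{thm:main}. Section \ref{sec:osp} contains the proof of Theorem \ref{thm:osp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
All supergroups are affine and algebraic. We identify $G$ with its Harish-Chandra pair $(G_{\bar0},\g)$, as in \cite{Mas}. The category of all $G$-modules is denoted by $\Mod(G)$, and its subcategory of finite-dimensional modules by $\Rep(G)$. Morphisms preserve parity, $\Pi$ is the change of parity, and $M^G$ is the superspace of invariants. A module is called trivial if it is a sum of copies of $\triv$ and $\Pi\triv$.

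We abbreviate ``$\kk$-linear symmetric monoidal'' to SM. An SM functor $F:\Rep(G)\to\sVect$ sends $\Pi\triv$ to an odd line. We may therefore identify $F(W\otimes M)$ with $W\otimes F(M)$ for $W\in\sVect$. Isomorphisms of SM functors are required to be monoidal and to respect this identification. The inclusion $M^G\subset M$ induces a natural map
\begin{equation}\label{eq:inv}
M^G=F(M^G)\longrightarrow F(M),
\end{equation}
which is compatible with tensor products.

\subsection{Algebras}
We extend $F$ to $\Mod(G)$ by filtered colimits. The extension is again an SM functor. It commutes with direct sums and, since $\operatorname{char}\kk=0$, with symmetric powers. It is middle exact if $F$ is, because every short exact sequence in $\Mod(G)$ is a filtered colimit of finite-dimensional ones.

By a {\it $G$-algebra} we mean a supercommutative algebra $A$ in $\Mod(G)$. Its modules and ideals are always taken in $\Mod(G)$. We call $A$ {\it simple} if $A\neq0$ and $A$ has no proper non-zero ideals.

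For any $G$-algebra $A$, the superspace $F(A)$ is a supercommutative algebra, and $F(N)$ is an $F(A)$-module for each $A$-module $N$. If $U\subset A^G$ is a multiplicative set of even elements, then $A[U^{-1}]$ is a filtered colimit of copies of $A$. Hence
$$A[U^{-1}]^G=A^G[U^{-1}],\qquad F(A[U^{-1}])=F(A)[U^{-1}].$$

\subsection{Homogeneous superspaces}\label{ssec:homog}
The rest of this section applies over any algebraically closed field of characteristic zero.

Let $H\subset G$ be a closed subgroup. By \cite{MZ}, the quotient $G/H$ is a superscheme of finite type with underlying variety $G_{\bar0}/H_{\bar0}$, and it is affine if and only if $G_{\bar0}/H_{\bar0}$ is. Assume it is affine. By faithfully flat descent, $\Ind_H^G$ is then an equivalence from $\Mod(H)$ to the category of $\OO(G/H)$-modules. We have
$$(\Ind_H^GM)^G=M^H,\qquad \Ind_H^G(V|_H)=V\otimes\OO(G/H)\quad\text{for }V\in\Rep(G).$$

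The next lemma is the super version of a theorem of Magid \cite{Mag}.

\begin{lemma}\label{lem:magid}
Let $B$ be a simple $G$-algebra, and let $p$ be a rational point of $\Spec B$ with stabilizer $H$. Then the orbit map $j:G/H\to\Spec B$ is an isomorphism.
\end{lemma}

\begin{proof}
The homomorphism $B\to\OO(G)$ defined by $p$ is equivariant, hence injective. Since $\OO(G)$ is noetherian, there is a finitely generated $G$-subalgebra $B'\subset B$ such that the image of $p$ in $\Spec B'$ has stabilizer $H$. The map $G/H\to\Spec B'$ is an immersion on the underlying varieties and is injective on tangent spaces, so it is an immersion. Its image is schematically dense, so it is an open immersion.

Let $I\subset B'$ be the radical ideal of the complement of the image; it is $G_{\bar0}$-stable. Put $r:=\dim\g_{\bar1}$. By the PBW theorem, $U(\g)I^{r+1}\subset I$. Thus $U(\g)I^{r+1}$ generates a $G$-stable ideal $I'$ with the same zero set as $I$. In particular $I'\neq0$, and so $I'B=B$.

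This means that $\Spec B\to\Spec B'$ factors through a morphism $\rho:\Spec B\to G/H$, with $\rho\circ j=\mathrm{id}$. As a section of a separated morphism, $j$ is a closed immersion. Its ideal is $G$-stable and proper, hence zero.
\end{proof}

\subsection{Zeros of homological elements}
We say that $y\in\g_{\bar1}$ {\it vanishes} at a rational point $p$ of $\Spec B$ if $(yb)(p)=0$ for all $b\in B$. The following is a standard localization argument (cf.\ \cite{SS}).

\begin{lemma}\label{lem:zeros}
Let $B$ be a finitely generated $G$-algebra and $y\in\g^{hom}$. Let $b\in B_{\bar0}$ satisfy $yb=0$, and assume that $b(p)=0$ at every point $p$ where $y$ vanishes. Then the class of $b$ in $DS_y(B)$ is nilpotent.
\end{lemma}

\begin{proof}
The derivation $y$ acts on $B':=B[b^{-1}]$, with $y^2$ diagonalizable, and it has no zeros on $\Spec B'$. By the Nullstellensatz, $1=\sum_ia_i\,y(\theta_i)$ with $a_i\in B'_{\bar0}$ and $\theta_i\in B'_{\bar1}$. So $\theta:=\sum_ia_i\theta_i$ satisfies $y\theta\in1+\fn$, where $\fn$ is the nil ideal generated by the odd elements.

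Let $\theta_0$ be the component of $\theta$ in $\Ker y^2$. Since $\fn$ is stable under $y^2$, the element $u:=y\theta_0$ also lies in $1+\fn$. Thus $u$ is invertible, and $yu=0$. Therefore $1=y(u^{-1}\theta_0)$. Clearing denominators, we find that a power of $b$ is a boundary.
\end{proof}

Let $x\in\g^{hom}$. Denote by $T_x\subset G_{\bar0}$ the smallest closed subgroup whose Lie algebra contains $x^2$. It is a torus which centralizes $x$. Let $S_x\subset G$ be the subgroup with Harish-Chandra pair $(T_x,\Lie(T_x)\oplus\kk x)$. For every $G$-module $M$ we have $M^{S_x}=\Ker x|_M$.

Since $T_x$ is reductive, $G/S_x$ is affine. We set $B_x:=\OO(G/S_x)$. Evaluation at the base point $p_0$ is an $S_x$-invariant homomorphism $\chi:B_x\to\kk$. It induces a homomorphism $DS_x(B_x)\to\kk$, which we also denote by $\chi$. In particular, $DS_x(B_x)\neq0$.

An odd element $y$ vanishes at $gp_0$, where $g\in G_{\bar0}$, if and only if $\Ad_g^{-1}(y)\in\kk x$. Taking $b=1$ in Lemma \ref{lem:zeros}, we obtain:

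\begin{corollary}\label{cor:conj}
Let $x,y\in\g^{hom}$. If $DS_y(B_x)\neq0$, then $y$ is $G_{\bar0}$-conjugate to an element of $\kk x$.
\end{corollary}

\section{Isomorphisms between Duflo--Serganova functors}\label{sec:isom}

\subsection{Automorphisms}
Fix $x\in\g^{hom}$. For a commutative (purely even) $\kk$-algebra $R$, let $\mathcal A_x(R)$ be the group of automorphisms of the SM functor $DS_x\otimes R$. Then $\mathcal A_x$ is an affine group scheme. Its coordinate ring is spanned by the matrix coefficients
$$\theta\longmapsto\langle\xi,\theta v\rangle,\qquad v\in DS_x(M)_{\bar0},\quad\xi\in DS_x(M^*)_{\bar0},\quad M\in\Rep(G).$$
The group $N_x:=\{g\in G_{\bar0}\mid\Ad_g(x)\in\kk^\times x\}$ acts on each $DS_x(M)$. This defines a homomorphism $N_x\to\mathcal A_x$.

\begin{proposition}\label{prop:aut}
The group scheme $\mathcal A_x$ is of finite type. The homomorphism $N_x\to\mathcal A_x$ is surjective on $\kk$-points and on Lie algebras.
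\end{proposition}

\begin{proof}
An automorphism $\theta$ acts on $DS_x(B_x)$ by an algebra automorphism. So we have an algebra homomorphism
$$DS_x(B_x)_{\bar0}\longrightarrow\OO(\mathcal A_x),\qquad b\longmapsto f_b,\qquad f_b(\theta):=\chi(\theta b).$$
It is surjective. Indeed, a class $\xi\in DS_x(M^*)_{\bar0}$ is represented by an $S_x$-invariant functional on $M$. By Frobenius reciprocity, this functional equals $\chi\circ\hat\xi$ for a $G$-morphism $\hat\xi:M\to B_x$. The naturality of $\theta$ gives $\langle\xi,\theta v\rangle=f_{\hat\xi(v)}(\theta)$.

For $g\in N_x$ we have $f_b(g)=b(g^{-1}p_0)$, and the points $g^{-1}p_0$ are exactly the zeros of $x$ on $G/S_x$. By Lemma \ref{lem:zeros}, the kernel of $\OO(\mathcal A_x)\to\OO(N_x)$ consists of nilpotent elements. By Cartier's theorem, it is zero. Thus $\OO(\mathcal A_x)$ is a Hopf subalgebra of $\OO(N_x)$. It is therefore finitely generated, and $N_x\to\mathcal A_x$ is faithfully flat (see \cite[Chapters 11 and 14]{W}). In characteristic zero, this implies both surjectivity statements.
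\end{proof}

\subsection{Proof of Theorem \ref{thm:isom}}
Suppose that $DS_x\cong DS_y$. Then $DS_y(B_x)\neq0$ and $DS_x(B_y)\neq0$. By Corollary \ref{cor:conj}, there is $g\in G_{\bar0}$ with $\Ad_g(x)\in\kk^\times y$. A given isomorphism $DS_x\to DS_y$ differs from the one induced by $g$ by an element of $\mathcal A_x(\kk)$. This element comes from $N_x$ by Proposition \ref{prop:aut}. \qed

\section{Middle exact functors}\label{sec:algebra}

If $F:\Rep(G)\to\sVect$ is an exact SM functor, then $F\cong DS_0$ by the uniqueness of the fiber functor \cite{D2}. So throughout Sections \ref{sec:algebra} and \ref{sec:reconstruction}, we fix an SM functor $F$ which is middle exact but {\it not exact}.

\subsection{The long exact sequence}
For Duflo--Serganova functors, the sequence below is due to Hinich (see \cite[Lemma 2.7]{GHSS}). We show that it exists for formal reasons.

\begin{proposition}\label{prop:les}
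There is an odd line $D$ such that every short exact sequence $0\to M'\to M\to M''\to0$ in $\Mod(G)$ gives an exact sequence
$$F(M')\to F(M)\to F(M'')\xrightarrow{\ \partial\ }F(M')\otimes D\to F(M)\otimes D.$$
For a sequence of modules over a $G$-algebra $A$, all these maps are $F(A)$-linear.
\end{proposition}

\begin{proof}
Put $I:=\OO(G)$, $\Sigma:=I/\kk$ and $D:=F(\Sigma)$. The module $M\otimes I$ is injective for any $M$, so tensoring with $I$ splits all short exact sequences. If $F(I)$ were non-zero, then $F$ would be exact. Hence $F(I)=0$.

Let $P:=M\otimes1+M'\otimes I\subset M\otimes I$. There are three short exact sequences:
\begin{gather*}
0\to M'\otimes I\to P\to M''\to0,\qquad 0\to M\to P\to M'\otimes\Sigma\to0,\\
0\to P\to(M'\otimes\Sigma)\oplus(M\otimes I)\to M\otimes\Sigma\to0.
\end{gather*}
The first one splits in $\Mod(G)$, so $F(P)\to F(M'')$ is an isomorphism. Define $\partial$ as the composition $F(M'')\cong F(P)\to F(M')\otimes D$. Applying $F$ to the second and third sequences gives exactness at $F(M'')$ and at $F(M')\otimes D$. If we start with $A$-modules, then all three sequences consist of $A$-linear maps.

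It remains to compute $D$. Multiplication by the vector $1\in I$ in the symmetric algebra gives an exact sequence
$$0\to I\to\Sym^2I\to\Sym^2\Sigma\to0.$$
It splits, so $\Sym^2D$ is a summand of $\Sym^2F(I)=0$. Thus $D$ is either an odd line or zero. If $D=0$, then $F$ is right exact, and hence exact by duality. This was excluded.
\end{proof}

\subsection{Splitting algebras}

\begin{definition}
A $G$-algebra $A$ is a {\it splitting algebra} for $F$ if $F(A)\neq0$ and, for every $A$-module $N$, the image of the map $N^G\to F(N)$ from \eqref{eq:inv} generates $F(N)$ over $F(A)$.
\end{definition}

If $A$ is a splitting algebra and $A\to A'$ is a homomorphism of $G$-algebras with $F(A')\neq0$, then $A'$ is a splitting algebra as well.

\begin{lemma}\label{lem:splitting}
There exists a splitting algebra for $F$.
\end{lemma}

\begin{proof}
Let $V\in\Rep(G)$, and regard $W:=F(V)$ as a trivial $G$-module. Over the $G$-algebra $A'_V:=\Sym(V^*\otimes W\oplus W^*\otimes V)$ there are tautological morphisms
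$$W\otimes A'_V\xrightarrow{\ \iota\ }V\otimes A'_V\xrightarrow{\ \pi\ }W\otimes A'_V.$$
The composition $\pi\iota$ is an even square supermatrix with entries in $(A'_V)^G$. Let $\delta$ be the product of the determinants of its two diagonal blocks, and put $A_V:=A'_V[\delta^{-1}]$.

We have $F(A'_V)=\Sym(W^*\otimes W\oplus W^*\otimes W)$, and $F(\iota),F(\pi)$ are the two generic matrices over this algebra. Specializing both of them to the identity sends $\delta$ to $1$. Hence $F(A_V)\neq0$. Over $F(A_V)$ the product $F(\pi)F(\iota)$ is invertible, and so is the square matrix $F(\iota)$. Thus $F(V\otimes A_V)$ is generated by the images of the invariant vectors $\iota(w\otimes1)$, where $w\in W$.

Let $A:=\bigotimes_VA_V$, where $V$ runs over the isomorphism classes of $\Rep(G)$. Then $F(A)=\bigotimes_VF(A_V)\neq0$. Let $N$ be an $A$-module. Any element of $F(N)$ comes from $F(V)$ for some finite-dimensional $G$-submodule $V\subset N$. It therefore lies in the image of $F(V\otimes A)$ under the $A$-linear map $V\otimes A\to N$. Since $F(V\otimes A)$ is generated by invariants, the claim follows.
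\end{proof}

\subsection{Passing to a simple algebra}
The following step depends on middle exactness.

\begin{proposition}\label{prop:simple}
There exist an algebraically closed field $L\supset\kk$ and a closed subgroup $H\subset G_L$ such that $G_L/H$ is affine and $\OO(G_L/H)$, regarded as a $G$-algebra over $\kk$, is a splitting algebra for $F$.
\end{proposition}

\begin{proof}
Let $A$ be a splitting algebra, and let $C\neq0$ be the image of $A^G$ in $F(A)$. Choose a minimal prime ideal $\mathfrak p\subset C$. Let $U$ be the set of even elements of $A^G$ whose image is not in $\mathfrak p$, and put $A':=A[U^{-1}]$. The image of $(A')^G$ in $F(A')$ is the local ring $C_{\mathfrak p}\neq0$, whose maximal ideal is nil. So $A'$ is a splitting algebra, and {\it every homogeneous element of $(A')^G$ either is invertible or has nilpotent image in $F(A')$}.

Let $J\subset A'$ be a maximal proper ideal, and put $B:=A'/J$. The module $F(J)$ is generated by the image of $J^G$, and $J^G$ contains no invertible elements. Hence the image of $F(J)\to F(A')$ is a nil ideal, and does not contain $1$. The sequence
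$$F(J)\to F(A')\to F(B)$$
is exact, so $F(B)\neq0$. Thus $B$ is a simple splitting algebra.

By simplicity, $K:=(B^G)_{\bar0}$ is a field. Choose a homomorphism $B\to L$ to an algebraically closed field. It makes $L$ an extension of $K$, and it defines an $L$-point of $B_L:=B\otimes_KL$. As a $B$-module, $B_L$ is a sum of copies of the simple module $B$, whose endomorphism ring is $K$. Hence $F(B_L)\neq0$, and the $B$-submodules of $B_L$ have the form $B\otimes_KL'$ for $K$-subspaces $L'\subset L$. It follows that $B_L$ is a simple $G_L$-algebra. Lemma \ref{lem:magid}, applied over $L$, completes the proof.
\end{proof}

\section{Reconstruction of the homological element}\label{sec:reconstruction}

Fix $L$ and $H$ as in Proposition \ref{prop:simple}. Put $\Lambda:=F(\OO(G_L/H))$; this is a non-zero supercommutative $L$-algebra. For $M\in\Rep(H)$ we set
$$\widetilde F(M):=F(\Ind_H^{G_L}M).$$
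By Section \ref{ssec:homog} and the results of Section \ref{sec:algebra}, this functor has the following properties.
\begin{itemize}
\item[(a)] It takes values in $\Lambda$-modules, and $\widetilde F(\triv)=\Lambda$. It satisfies Proposition \ref{prop:les}, with $\Lambda$-linear maps.
\item[(b)] The $\Lambda$-module $\widetilde F(M)$ is generated by the image of $M^H$.
\item[(c)] For $V\in\Rep(G)$ and $V_L:=V\otimes L$, we have $\widetilde F(V_L)=F(V)\otimes\Lambda$. The maps $V_L^H\to F(V)\otimes\Lambda$ are natural in $V$ and compatible with tensor products.
\end{itemize}

\subsection{The principal block of $H$}

\begin{lemma}\label{lem:key}
Let $0\to M\to E\to\triv\to0$ be a non-split exact sequence in $\Rep(H)$. Then $\partial:\Lambda\to\widetilde F(M)\otimes D$ is injective.
\end{lemma}

\begin{proof}
The map $E^H\to\triv$ is zero, since the sequence does not split. By (b), the map $\widetilde F(E)\to\Lambda$ is zero too. Now apply (a).
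\end{proof}

\begin{proposition}\label{prop:block}
\mbox{}
\begin{enumerate}
\item There is a non-split extension $0\to\Pi\triv\to P\to\triv\to0$ in $\Rep(H)$. The module $\widetilde F(P)$ is annihilated by an even element $c\in\Lambda$ which is not a zero divisor.
\item The module $P$ is injective, and the group $H_{\bar0}$ is reductive.
\item Every $M\in\Rep(H)$ has a decomposition
\begin{equation}\label{eq:decomp}
M=M_{triv}\oplus M_{free}\oplus M',
\end{equation}
where $M_{triv}$ is trivial, $M_{free}$ is a sum of copies of $P$ and $\Pi P$, and $M'$ has no trivial composition factors.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be a non-trivial simple $H$-module. Then $\widetilde F(Y)=0$ by (b), so $\Ext^1_H(\triv,Y)=0$ by Lemma \ref{lem:key}. Applying this to $Y^*$ and to parity shifts, we see that there are no extensions in either direction between trivial and non-trivial simple modules.

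Next, $\Ext^1_H(\triv,\triv)=0$. Indeed, $D$ is odd, so for a self-extension of $\triv$ the map $\partial$ is multiplication by an odd element of $\Lambda$. Such an element squares to zero, so $\partial$ is not injective.

Suppose that $\Ext^1_H(\triv,\Pi\triv)$ vanishes as well. Then $\Rep(H)$ is semisimple, so $\widetilde F$ is exact. By (c), $F$ is exact, contrary to our assumption. Hence a non-split extension $P$ exists. Its connecting map is multiplication by an even element $c\in\Lambda$, which is not a zero divisor by Lemma \ref{lem:key}. By (a), we have $\widetilde F(P)\cong\Pi(\Lambda/c\Lambda)$. This proves (1).

The non-zero element $c$ annihilates $\widetilde F(P)$ and $\widetilde F(\Pi P)$, so $\Lambda$ embeds into neither of them. Lemma \ref{lem:key} gives
$$\Ext^1_H(\triv,P)=\Ext^1_H(\triv,\Pi P)=0.$$
By the first paragraph, we also have $\Ext^1_H(Y,P)=0$ for all non-trivial simple $Y$. Thus $P$ is injective. The tensor products of $P^*$ with other modules then give enough projectives in $\Rep(H)$. By \cite[Proposition 2.3.1]{ES1}, this implies that $H_{\bar0}$ is reductive, and (2) is proved.

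Finally, the exact sequence $\Hom_H(\triv,\triv)\to\Ext^1_H(\triv,\Pi\triv)\to\Ext^1_H(\triv,P)=0$ shows that $P$ is the only non-split extension of $\triv$ by $\Pi\triv$, up to isomorphism. By the first paragraph, $M=M_0\oplus M'$, where all composition factors of $M_0$ are trivial and those of $M'$ are not. If $M_0$ is not semisimple, it contains $P$ or $\Pi P$, which splits off by (2). Induction on the dimension gives (3).
\end{proof}

\subsection{The homological element}

\begin{proposition}\label{prop:overL}
After enlarging the algebraically closed field $L$, there exist a non-zero homological element $x\in\g_{\bar1}\otimes L$ and an isomorphism of SM functors
$$DS_x(V\otimes L)\cong F(V)\otimes L,\qquad V\in\Rep(G).$$
\end{proposition}

\begin{proof}
Let $\h:=\Lie(H)$. The group $H_{\bar0}$ acts trivially on $P$, and $\h_{\bar1}$ acts on $P$ through a non-zero $H_{\bar0}$-invariant linear functional. Since $H_{\bar0}$ is reductive, there is an $H_{\bar0}$-invariant element $x\in\h_{\bar1}$ which acts non-trivially on $P$. Its square is central in the Lie algebra of a reductive group, so it is semisimple. Thus $x$ is homological, and $DS_x(P)=0$.

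Let $V\in\Rep(G)$, and decompose $M:=V_L|_H$ as in \eqref{eq:decomp}. Then $M^H=M_{triv}\oplus xM_{free}$. Put $\Lambda_c:=\Lambda[c^{-1}]$, which is non-zero. We compare the two maps
$$\alpha_V:M^H\to F(V)\otimes\Lambda_c,\qquad\beta_V:M^H\to DS_x(M).$$
Both are natural in $V$ and compatible with tensor products.

We have $\widetilde F(M')=0$ by (b), and $\widetilde F(M_{free})[c^{-1}]=0$ by Proposition \ref{prop:block}. So $\alpha_V$ has kernel $xM_{free}$, and it induces an isomorphism
\begin{equation}\label{eq:triv}
M_{triv}\otimes_L\Lambda_c\xrightarrow{\ \sim\ }F(V)\otimes\Lambda_c.
\end{equation}
The map $\beta_V$ has the same kernel, and its image is the first summand of
$$DS_x(M)=M_{triv}\oplus DS_x(M').$$
By \eqref{eq:triv}, the image of $\beta_V$ has total dimension $\dim F(V)$, for every $V$.

We claim that $DS_x(M')=0$. The image of $\beta_{V\otimes V^*}$ in $DS_x(M)\otimes DS_x(M)^*$ contains $M_{triv}\otimes M_{triv}^*$. This subspace has dimension $\dim F(V\otimes V^*)$, so it is the whole image. But the image also contains the class of the $H$-invariant vector $\mathrm{id}_{M'}\in M'\otimes(M')^*$, and this class is the identity of $DS_x(M')$. The claim follows.

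Thus $\beta_V$ is surjective and has the same kernel as $\alpha_V$. By \eqref{eq:triv}, $\alpha_V$ descends to a natural isomorphism
$$DS_x(V_L)\otimes_L\Lambda_c\xrightarrow{\ \sim\ }F(V)\otimes\Lambda_c.$$
It is monoidal, because $\alpha$ and $\beta$ respect tensor products and $\beta$ is surjective. It remains to extend scalars along a homomorphism from $\Lambda_c$ to an algebraically closed field.
\end{proof}

\subsection{Descent to the ground field}
From now on, $L$ and $x$ are as in Proposition \ref{prop:overL}.

\begin{lemma}\label{lem:descent}
There exists $y\in\g_{\bar1}$ such that $x$ is $G_{\bar0}(L)$-conjugate to an element of $L^\times y$.
\end{lemma}

\begin{proof}
Regard $B:=\OO(G_L/S_x)$ as a $G$-algebra over $\kk$, on which $L$ acts by $G$-endomorphisms. Proposition \ref{prop:overL} gives an isomorphism of $(L\otimes_\kk L)$-modules
\begin{equation}\label{eq:twocopies}
F(B)\otimes_\kk L\cong DS_x(B\otimes_\kk L),
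\end{equation}
where the coefficients of $x$ act through the second copy of $L$. The homomorphism $B\otimes_\kk L\to L$, $b\otimes\lambda\mapsto\chi(b)\lambda$, vanishes on the image of $x$. So the right-hand side of \eqref{eq:twocopies} is non-zero, and $F(B)$ is a non-zero vector space over $L$.

The ring $L\otimes_\kk L$ is a domain, since $\kk$ is algebraically closed. Let $\Omega$ be an algebraic closure of its field of fractions. Let $x_1,x_2\in\g_{\bar1}\otimes\Omega$ be the images of $x$ under the two embeddings $L\to\Omega$. The extension $L\otimes_\kk L\to\Omega$ is flat, so \eqref{eq:twocopies} gives
$$DS_{x_2}\big(\OO(G_\Omega/S_{x_1})\big)\cong F(B)\otimes_L\Omega\neq0.$$
By Corollary \ref{cor:conj}, the elements $x_1$ and $x_2$ lie in the same orbit of $(G_{\bar0}\times\G_m)(\Omega)$.

Let $Z\subset\g_{\bar1}$ be the irreducible closed subvariety over $\kk$ whose generic point is given by $x$. Then $(x_1,x_2)$ gives the generic point of $Z\times Z$. The pairs of points lying in the same $(G_{\bar0}\times\G_m)$-orbit form a constructible subset of $Z\times Z$. This subset contains the generic point, so it contains a non-empty open set $U$. Choose a $\kk$-point $(y,z)\in U$. Then $U$ meets $\{y\}\times Z$, so it contains $(y,x)$.
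\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The exact case was settled at the start of Section \ref{sec:algebra}. Otherwise, take $y$ as in Lemma \ref{lem:descent}. It is homological, and by Proposition \ref{prop:overL} the SM functors $DS_y\otimes L$ and $F\otimes L$ are isomorphic.

The isomorphisms of SM functors $DS_y\to F$ form an affine scheme $\mathcal I$ over $\kk$. Indeed, naturality and monoidality are closed conditions on families of linear maps $DS_y(M)\to F(M)$, and invertibility follows from rigidity. The scheme $\mathcal I$ has an $L$-point, so $\mathcal I_L\cong(\mathcal A_y)_L$. By Proposition \ref{prop:aut}, $\mathcal I$ is a non-empty scheme of finite type over $\kk$. Hence it has a $\kk$-point.
\end{proof}

Corollary \ref{cor:bijection} follows from Theorems \ref{thm:main} and \ref{thm:isom}.

\section{Functors with values in $\Rep(OSp(1|2))$}\label{sec:osp}

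\subsection{The functors $\Phi_y$}
Let $(e,h,f)$ be the standard basis of $\osp(1|2)_{\bar0}=\sl_2$. We normalize $X\in\osp(1|2)_{\bar1}$ by $[h,X]=-X$ and $X^2=f$. As in \cite{ES1}, the supergroup $OSp(1|2)$ is taken to be connected.

Let $\G_a^{(1|1)}\subset OSp(1|2)$ be the subgroup generated by $X$. Its modules are the superspaces with an odd nilpotent operator. By \cite{ES1}, semisimplification gives an SM functor
$$\mathbf S:\Rep(\G_a^{(1|1)})\to\Rep(OSp(1|2)).$$
It annihilates the indecomposable modules of superdimension zero, and its composition with the restriction from $OSp(1|2)$ is isomorphic to the identity. For $y\in\g_{\bar1}$, let $s$ be the semisimple part of $y^2$. By definition, $\Phi_y(M):=\mathbf S(M^s)$, where the odd nilpotent operator on $M^s$ is $y$.

The next lemma is contained in \cite[Section 2.10]{ES2}. We include a short proof.

\begin{lemma}\label{lem:phi}
Let $x\in\g^{hom}$, let $\varphi:OSp(1|2)\to G$ centralize $x$, and put $y:=x+d\varphi(X)$. Then $\Phi_y$ is isomorphic to the functor $DS_x$, with $OSp(1|2)$ acting through $\varphi$.
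\end{lemma}

\begin{proof}
We have $y^2=x^2+d\varphi(f)$, so $s=x^2$. Since $\Rep(OSp(1|2))$ is semisimple,
$$M^s=Q_1\oplus\big(Q_2\otimes\kk[x]/(x^2)\big),$$
where $Q_1,Q_2$ are $OSp(1|2)$-modules and $xQ_1=0$. The functor $\mathbf S$ annihilates the second summand.

On $\Ker x|_M$ the element $y$ acts as $d\varphi(X)$. Applying $\mathbf S$ to the inclusion $\Ker x|_M\subset M^s$, we obtain a natural map $\Ker x|_M\to\Phi_y(M)$, compatible with tensor products. It is surjective with kernel $Q_2\otimes\kk x=xM^s$.
\end{proof}

\subsection{Lifting $\osp(1|2)$}

\begin{lemma}\label{lem:lift}
Every surjective homomorphism $q:\fc\to\osp(1|2)$ from a finite-dimensional Lie superalgebra has a section.
\end{lemma}

\begin{proof}
By Levi's theorem, $\fc_{\bar0}=(\sl_2\times\mathfrak l)\ltimes\mathfrak r$, where $\mathfrak r$ is the radical, $q$ is the identity on $\sl_2$, and $q(\mathfrak l\oplus\mathfrak r)=0$. The ideal $\fn:=[\fc_{\bar0},\mathfrak r]$ acts nilpotently on $\fc$. We use upper indices for $h$-weights.

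Choose $X'\in\fc_{\bar1}^{-1}$ with $q(X')=X$. Then $(X')^2\in f+\mathfrak r^{-2}=f+\fn^{-2}$. Each term $\fn_j$ of the lower central series of $\fn$ is an $\sl_2$-module, so $[f,\fn_j^0]=\fn_j^{-2}$. By induction on $j$, the set $f+\fn^{-2}$ is a single orbit of $\exp(\ad\fn^0)$. This group fixes $h$ and preserves $q$, so we may assume that $(X')^2=f$.

Now $[f,X']=0$, so $X'$ generates a two-dimensional $\sl_2$-module $Y$. The bracket $Y\otimes Y\to\fc_{\bar0}$ is symmetric and equivariant, and it sends $X'\otimes X'$ to $2f$. Hence its image is $\sl_2$. Thus $\sl_2\oplus Y$ is a subalgebra, and $q$ maps it isomorphically onto $\osp(1|2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:osp}}
By Theorem \ref{thm:main}, we may identify the composition of $F$ and the forgetful functor with $DS_x$, for some $x\in\g^{hom}$. Let $\fa$ be the Lie superalgebra of even and odd natural endomorphisms of $DS_x$ which satisfy the Leibniz rule on tensor products and vanish on trivial modules. Then $\fa_{\bar0}=\Lie(\mathcal A_x)$, and the functor $F$ determines a homomorphism $\psi:\osp(1|2)\to\fa$.

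The centralizer $\g^x$ of $x$ acts on $DS_x$. Let $\mathfrak i\subset\fa$ be its image. We claim that $\mathfrak i$ is an ideal. The action maps $\g\otimes M\to M$ are $G$-morphisms, so they induce maps
$$DS_x(\g)\otimes DS_x(M)\to DS_x(M)$$
which commute with every $\delta\in\fa$. Let $a\in\g^x$ have class $\bar a\in DS_x(\g)$. Then the commutator of $\delta$ with the action of $a$ is the action of $\delta(\bar a)$. Since $\delta(\bar a)$ is represented by an element of $\g^x$, the claim follows.

By Proposition \ref{prop:aut}, $\fa_{\bar0}$ is the image of $\Lie(N_x)=\{a\in\g_{\bar0}\mid[a,x]\in\kk x\}$. Hence $\dim(\fa/\mathfrak i)_{\bar0}\leq1$. Since $\osp(1|2)$ is simple, the image of $\psi$ lies in $\mathfrak i$.

If $\psi\neq0$, apply Lemma \ref{lem:lift} to the preimage of $\Im\psi$ in $\g^x$. In either case, $\psi$ lifts to a homomorphism $\osp(1|2)\to\g^x$. Since $SL_2$ is simply connected, the lift integrates to a homomorphism $\varphi:OSp(1|2)\to G$ which centralizes $x$. Thus $F$ is the functor $DS_x$, with $OSp(1|2)$ acting through $\varphi$. Lemma \ref{lem:phi} completes the proof. \qed

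\end{document}
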